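\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem*{theo}{Theorem}
\newtheorem*{propo}{Proposition}
\newenvironment{defin}{\medskip\noindent{\sc Definition}.}{\goodbreak\medskip}
\newenvironment{nota}{\medskip\noindent{\sc Notations}.}{\goodbreak\medskip}
\newenvironment{remk}{\medskip\noindent{\sc Remark}.}{\goodbreak\medskip}

\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Id}{{\rm Id}}

\begin{document}
\title{A short construction of an instability zone whose boundary has corners}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of M.-C.~Arnaud. For every irrational $\omega$, there are symplectic $C^2$ twist maps, arbitrarily $C^2$-close to the integrable one, with an essential invariant curve that:
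\begin{enumerate}
\item[$\bullet$] carries a Denjoy dynamics of rotation number $\omega$;
\item[$\bullet$] has corners along one wandering orbit and is $C^1$ elsewhere;
\item[$\bullet$] bounds an instability zone.
\end{enumerate}
The slopes at the corners are given by a closed formula, and the regularity of the map comes from a two-line computation.
\end{abstract}

\tableofcontents

\section{Introduction}

The essential invariant curves of a symplectic twist map\footnote{see subsection \ref{ss12} for the terminology} are barriers for its orbits. G.~D.~Birkhoff showed that these curves are Lipschitz graphs \cite{Bir1}, and he studied the annular regions that they leave free \cite{Bir2}.

\begin{defin}
Let $f$ be a symplectic twist map of the annulus $\A$. Consider the invariant open sets $U$ such that:
\begin{enumerate}
\item[--] $U$ is homeomorphic to $\A$;
\item[--] every essential invariant curve lying in $\bar U$ lies in $\partial U$.
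\end{enumerate}
Those that are maximal for inclusion are the {\em instability zones} of $f$.
\end{defin}

Birkhoff's example of a boundary of such a zone is a separatrix, so its rotation number is rational. Irrational boundaries are harder to exhibit. In \cite[Chap.~III]{He2}, M.~Herman built twist maps of class $C^{3-\varepsilon}$ with a $C^1$ invariant curve carrying a Denjoy dynamics. M.-C.~Arnaud put corners on a Denjoy invariant curve, first for a $C^1$ map \cite{Arna1}, then for a $C^2$ map and in such a way that the curve bounds an instability zone \cite{Arna2}. Our purpose is to give a simpler proof of this last result.

\begin{thm}[Arnaud, {\cite[Theorem 1]{Arna2}}]\label{T1}
Let $\omega\in\R\setminus\Q$. Every $C^2$ neighborhood of $(\theta,r)\mapsto(\theta+r,r)$ contains a symplectic $C^2$ twist map $f$ with an essential invariant curve $\Gamma$, the graph of $\gamma:\T\to\R$, for which the following holds.
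\begin{enumerate}
\item The restriction $f_{|\Gamma}$ has rotation number $\omega$ and is topologically conjugate to a Denjoy counter-example.
\item There is a wandering orbit $(x_n)$ of $f_{|\Gamma}$ such that $\gamma$ has different left and right derivatives at each $\pi(x_n)$, and is $C^1$ at all other points.
\item Some instability zone $\Uc$ of $f$ has $\Gamma$ as its upper boundary.
\item There are $C^2$ embeddings $\gamma_n^s,\gamma_n^u:\R\to\A$, $n\in\Z$, with $\gamma_n^s(0)=\gamma_n^u(0)=x_n$ and:
\begin{enumerate}
\item $f\circ\gamma_n^s=\gamma_{n+1}^s$ and $f\circ\gamma_n^u=\gamma_{n+1}^u$;
\item as $n\to+\infty$, $d(f^ny,x_n)\to0$ if $y\in\gamma_0^s(\R)$, and $d(f^{-n}y,x_{-n})\to0$ if $y\in\gamma_0^u(\R)$;
\item $\gamma_n^s(]-\infty,0])$ and $\gamma_n^u([0,+\infty[)$ lie in $\Gamma$, while $\gamma_n^s(]0,+\infty[)$ and $\gamma_n^u(]-\infty,0[)$ lie in $\Uc$.
\end{enumerate}
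\end{enumerate}
\end{thm}

Other non-differentiable irrational curves have been found since. A.~Avila and B.~Fayad \cite{AF} obtained one with minimal dynamics at the boundary of an instability zone, for a $C^1$ map. L.~Wang \cite{W1,W2} recently obtained, for special rotation numbers, a $C^\infty$ map whose invariant curve is singular along exactly one orbit; the one-sided derivatives do not exist there \cite[Theorem~4]{W2}. These results do not contain theorem \ref{T1}, and we know of no proof of it other than the original one.

\begin{remk}
1) We keep the general plan of \cite{He2,Arna2}. Herman's idea is to look for a Denjoy map $g$ such that $g+g^{-1}$ is smoother than $g$. Arnaud's idea is to make $g$ affine on each side of the corners and $g+g^{-1}$ affine across them, so that each side extends to a stable or unstable segment.

2) The difference lies in the choice of the left and right slopes $\lambda_k^-$, $\lambda_k^+$ of $g$ at the $k$-th corner. The corners cancel in $g+g^{-1}$ when
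\begin{equation}\label{E1}
\lambda_k^++\frac1{\lambda_{k-1}^+}=\lambda_k^-+\frac1{\lambda_{k-1}^-}.
\end{equation}
In \cite{Arna2}, one slope is the ratio of the lengths of two consecutive wandering intervals. The other is then produced by the non-linear recursion (\ref{E1}), and must be controlled by two separate inductions, for $k\to+\infty$ and for $k\to-\infty$. We prescribe instead the {\em jump} $\lambda_k^+-\lambda_k^-=2a_k$. Then (\ref{E1}) is solved by
$$\lambda_k^\pm=\sqrt{a_k^2+a_k/a_{k+1}}\pm a_k,$$
and nothing has to be iterated. Both sides of all the corners are treated by one formula, and one short estimate replaces the term-by-term analysis of \cite[\S3.5]{Arna2}.

3) The formula for $\lambda^\pm_k$ is not new in itself. It is the discrete Bohl transformation \cite{HW}, which recovers two solutions of $v_{k+1}+v_{k-1}=m_kv_k$ from their product, here $1/a_k$. Pairs of solutions of this Jacobi equation, and their Wronskian, also govern the slopes in \cite{W1,W2}.

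4) From earlier work we use only Birkhoff's graph theorem and Denjoy's insertion of intervals; both are stated below. The second theorem of \cite{Arna2}, on $C^1$ perturbations, is an independent result and is not discussed here.
\end{remk}

\subsection{Structure of the article}

Subsection \ref{ss13} gives a criterion for a curve to bound an instability zone. The slopes and the lengths are chosen in section \ref{S2}. In section \ref{S3} we build the circle map (subsection \ref{ss31}), check that the associated twist map is $C^2$ (subsection \ref{ss32}) and find its stable and unstable segments (subsection \ref{ss33}). A final remark improves $C^2$ to $C^{2+\alpha}$ for any $\alpha<1$.

\subsection{Notations and definitions}\label{ss12}

\begin{nota}
We write $\T=\R/\Z$, $\A=\T\times\R$ and $\pi(\theta,r)=\theta$. Functions on $\T$ are identified with $1$-periodic functions on $\R$. The $C^2$ topology is that of uniform convergence of the maps and of their first two derivatives.
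\end{nota}

\begin{defin}
A {\em symplectic twist map} is an area-preserving $C^1$ diffeomorphism of $\A$, isotopic to the identity, whose lift sends each vertical line to a curve that projects diffeomorphically onto the horizontal axis. An {\em essential curve} is a non-contractible simple loop. A {\em Denjoy counter-example} is a $C^1$ diffeomorphism of $\T$ with an irrational rotation number and a wandering interval. A function $\gamma$ is {\em $C^1$ at $\theta$} if $\frac{\gamma(y)-\gamma(x)}{y-x}$ has a limit when $x\ne y$ both tend to $\theta$.
\end{defin}

Following Herman, we associate with a $C^1$ function $\varphi:\T\to\R$ the map
$$f_\varphi(\theta,r)=(\theta+r,\ r+\varphi(\theta+r)).$$
It is the composition of two shears, and is a symplectic twist map as smooth as $\varphi$. Let $\psi:\T\to\R$ be continuous and $G=\Id+\psi$. As $f_\varphi(\theta,\psi(\theta))=(G(\theta),\,G(\theta)-\theta+\varphi(G(\theta)))$, the graph of $\psi$ is invariant exactly when $G$ is an increasing homeomorphism of $\R$ and
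\begin{equation}\label{E2}
\varphi=G+G^{-1}-2\,\Id.
\end{equation}
The dynamics on the graph is then conjugate by $\pi$ to the circle map induced by $G$. Since $f_\varphi$ changes $r$ by a bounded amount, it preserves each side of an invariant graph.

\begin{theo}[Birkhoff \cite{Bir1}; see {\cite[Chap.~I]{He2}}]
Every essential curve invariant by $f_\varphi$ is the graph of a Lipschitz function.
\end{theo}

\subsection{Orbits asymptotic to an invariant curve}\label{ss13}

The next statement is a one-sided form of a criterion of \cite[\S1.3]{Arna2}. Its first step is a classical area argument, which gives a special case of Herman's uniqueness theorem for irrational curves \cite[Chap.~II]{He2}.

\begin{propo}
Let $\Gamma$ be the graph of a continuous function $\gamma$. Assume that it is invariant by $f=f_\varphi$ and has no periodic point. Let $Y$ be the set of points strictly below $\Gamma$ whose forward or backward orbit tends to $\Gamma$. If $Y\neq\emptyset$, then $\Gamma$ is the upper boundary of an instability zone that contains $Y$.
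\end{propo}

\begin{proof}
{\em Step 1: if $\psi\le\gamma$ is continuous with invariant graph, then $\psi=\gamma$ or $\psi<\gamma$ everywhere.} Otherwise, each component of $\{\psi(\theta)<r<\gamma(\theta)\}$ lies over an open arc, and its closure contains one or two points common to both graphs. The map $f$ permutes these components and preserves their areas, whose sum is finite. So every component is periodic. This gives a periodic point on $\Gamma$, a contradiction.

{\em Step 2: the lower boundary.} Let $\Fc$ be the set of continuous functions $\psi<\gamma$ with invariant graph; it contains $\gamma-1$. In (\ref{E2}) both $G$ and $G^{-1}$ increase, so $G$ is $(2+\|\varphi'\|_{C^0})$-Lipschitz. Therefore $\gamma_-=\sup\Fc$ is Lipschitz. Its graph is invariant, being the boundary of the invariant set $\bigcup_{\psi\in\Fc}\{r<\psi(\theta)\}$.

For $\psi\in\Fc$, the invariant set $\{r\le\psi(\theta)\}$ is at a positive distance from $\Gamma$, so it misses $Y$. As $Y\ne\emptyset$, we get $\gamma_-\neq\gamma$, and $\gamma_-\in\Fc$ by step 1. Hence $Y$ lies in the invariant open annulus $\Uc=\{\gamma_-(\theta)<r<\gamma(\theta)\}$.

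{\em Step 3: $\Uc$ is an instability zone.} An essential invariant curve in $\bar\Uc$ is the graph of some $\psi$ with $\gamma_-\le\psi\le\gamma$. By step 1, either $\psi=\gamma$, or $\psi\in\Fc$ and then $\psi=\gamma_-$. Finally, a connected open set $V\supsetneq\Uc$ meets one of the two boundary curves of $\Uc$. This curve lies in $\bar V$ but not in $\partial V$, so $\Uc$ is maximal.
\end{proof}

\section{The slopes and the lengths}\label{S2}

From now on $N$ is a large integer. The constants in $O(\cdot)$ depend neither on $N$ nor on $k\in\Z$.

\subsection{Explicit choice of the sequences}

Let $p(t)=\frac13\sqrt{t^2+N^2}$ and
$$a_k=\frac1{p(k)},\qquad b_k=\frac{a_k}{a_{k+1}}-1=a_k\big(p(k+1)-p(k)\big).$$
Thus $0<a_k\le3/N$, and $a_k\to0$ as $|k|\to\infty$. The slopes and the half-lengths of the wandering intervals will be
$$\lambda_k^\pm=\sqrt{1+b_k+a_k^2}\pm a_k,\qquad \ell_k=\kappa\,a_k^{3/2},$$
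where $\kappa$ is determined by $\sum 2\ell_k=1$. We also set
$$\rho_k=\ell_{k+1}/\ell_k=(1+b_k)^{-3/2}.$$

\subsection{Elementary inequalities}

\begin{lem}\label{L1}
For $N$ large and all $k\in\Z$:
\begin{enumerate}
\item[(i)] equality (\ref{E1}) holds; we call $m_k$ the common value of its two sides;
\item[(ii)] $a_{k-1}=O(a_k)$, and each of the three sequences $z_k=\lambda_k^+,\lambda_k^-,\rho_k$ satisfies $z_k=1+O(a_k)$ and $z_k-z_{k-1}=O(a_k^2)$;
\item[(iii)] $0<\lambda_k^-<\rho_k<\lambda_k^+$;
\item[(iv)] $a_k^2/\ell_k\le\sqrt{a_k}$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) We have $\lambda_k^+-\lambda_k^-=2a_k$ and $\lambda_k^+\lambda_k^-=a_k/a_{k+1}$, so
$$\frac1{\lambda_{k-1}^-}-\frac1{\lambda_{k-1}^+}=\frac{2a_{k-1}}{a_{k-1}/a_k}=2a_k=\lambda_k^+-\lambda_k^-.$$

(ii) Since $|p'|\le\frac13$, we have $|b_k|\le a_k/3\le 1/N$. Hence $a_{k-1}=O(a_k)$ and $a_{k-1}-a_k=a_kb_{k-1}=O(a_k^2)$. Since moreover $0<p''\le\frac1{9p}$,
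\begin{align*}
b_k-b_{k-1}={}&a_k\big(p(k+1)-2p(k)+p(k-1)\big)\\
&+(a_k-a_{k-1})\big(p(k)-p(k-1)\big)=O(a_k^2).
\end{align*}
Now $z_k=F(a_k,b_k)$, where $F$ is a fixed function, smooth near $(0,0)$, with $F(0,0)=1$. The mean value theorem gives (ii).

(iii) Taylor's formula gives $\lambda_k^\pm-\rho_k=\pm a_k+2b_k+O(a_k^2)$, and $|2b_k|\le\frac23a_k$.

(iv) By dominated convergence $\sum a_k^{3/2}\to0$ as $N\to\infty$, so $\kappa\ge1$.
\end{proof}

\begin{remk}
We use $\sqrt{k^2+N^2}$, and not $|k|+N$, so that (ii) also holds at $k=0$. This is needed to make the perturbation small in the $C^2$ norm.
\end{remk}

\section{Construction of the example}\label{S3}

\subsection{A circle homeomorphism with corners}\label{ss31}

Fix a $C^\infty$ function $\chi:[0,1]\to[0,1]$, equal to $1$ on $[0,\frac12]$ and to $0$ near $1$. On $[0,\ell_k]$, we interpolate between a linear map and a translation:
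$$h_k^\pm(x)=\chi\Big(\frac x{\ell_k}\Big)\,\lambda_k^\pm x+\Big(1-\chi\Big(\frac x{\ell_k}\Big)\Big)(x+\ell_{k+1}-\ell_k).$$
Then $Dh_k^\pm(x)=1+\eta_k^\pm(x/\ell_k)$, where
$$\eta_k^\pm(t)=(\lambda_k^\pm-1)\big(\chi(t)+t\chi'(t)\big)-(\rho_k-1)\chi'(t).$$
By lemma \ref{L1}(ii),
\begin{equation}\label{E3}
\|\eta_k^\pm\|_{C^2}=O(a_k),\qquad\|\eta_k^\pm-\eta_{k-1}^\pm\|_{C^1}=O(a_k^2).
\end{equation}
In particular, for $N$ large, $h_k^\pm$ is a diffeomorphism onto $[0,\ell_{k+1}]$ with derivative in $[\frac12,2]$.

We now insert the intervals in Denjoy's way (see \cite[Chap.~X]{He1}). The generalized inverse of the distribution function of the probability $\sum2\ell_k\delta_{k\omega}$ is a continuous monotone map $j:\T\to\T$ of degree one. Its fibre over $k\omega$ is an arc $I_k=[c_k-\ell_k,c_k+\ell_k]$, and its other fibres are points. The arcs $I_k$ are disjoint and their union has full measure. Define $g:\T\to\T$ by
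$$g(c_k\pm x)=c_{k+1}\pm h_k^\pm(x)\qquad(0\le x\le\ell_k),$$
and by $j\circ g=j+\omega$ outside the $I_k$. This bijection preserves the cyclic order, so it is a homeomorphism. The relation $j\circ g=j+\omega$ holds everywhere, so $g$ has a lift $\tilde g$ with rotation number $\omega$. The arcs $I_k=g^k(I_0)$ are wandering. We set
$$\gamma=\tilde g-\Id,\qquad\varphi=\tilde g+\tilde g^{-1}-2\,\Id,$$
and we let $\Gamma$ be the graph of $\gamma$ and $x_k=(c_k,\gamma(c_k))$.

Let $w(c_k\pm x)=Dh_k^\pm(x)$ for $0<x\le\ell_k$, and $w=1$ elsewhere. Since $g$ permutes the $I_k$, whose union has full measure, the length of the image of an arc $J$ is $\sum_k|g(J\cap I_k)|=\int_Jw$. So $\tilde g$ is a primitive of $w$, and it is bi-Lipschitz. On $I_k$, the function $w-1$ is $O(a_k)$, vanishes near the ends and is continuous except at $c_k$. As $a_k\to0$, $w$ is continuous at every point other than the $c_k$, and therefore $\gamma$ is $C^1$ at these points. Near $c_k$, because $\lambda_k^-<\lambda_k^+$,
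\begin{equation}\label{E4}
\gamma(c_k+t)=\gamma(c_k)+\max\big\{(\lambda_k^--1)t,\ (\lambda_k^+-1)t\big\}\qquad(|t|\le\ell_k/2),
\end{equation}
which is a corner.

If we replace all the $\lambda_k^\pm$ by $1$ in the definition of $h_k^\pm$, then $w$ becomes continuous and we get a Denjoy counter-example $g_0$. The homeomorphism equal to $g_0^k\circ g^{-k}$ on each $I_k$, and to the identity elsewhere, conjugates $g$ to $g_0$.

\subsection{Regularity of the twist map}\label{ss32}

\begin{lem}\label{L2}
The function $\varphi$ is $C^2$, has mean zero, and $\|\varphi\|_{C^2}=O(N^{-1/2})$. It is affine on each arc $[c_k-\ell_k/4,c_k+\ell_k/4]$.
\end{lem}

\begin{proof}
For $0\le y\le\ell_k$ we have $\varphi(c_k\pm y)=\varphi(c_k)\pm\zeta_k^\pm(y)$, where
$$\zeta_k^\pm=h_k^\pm+(h_{k-1}^\pm)^{-1}-2\,\Id.$$
For $N$ large, $\lambda^\pm_{k-1}\ell_{k-1}/2\ge\ell_k/4$, so both $h_k^\pm$ and $(h_{k-1}^\pm)^{-1}$ are linear on $[0,\ell_k/4]$. There $\zeta_k^\pm(y)=(m_k-2)y$ for {\em both} signs, by lemma \ref{L1}(i). This proves the last claim. Near $y=\ell_k$ both maps are translations, so $D\zeta_k^\pm=0$. Hence the function $u_k$, equal to $\varphi'$ in the interior of $I_k$ and to $0$ elsewhere, is $C^\infty$ on $\T$.

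Let us estimate $u_k'$, dropping the sign $\pm$. Write $y=h_{k-1}(x)$, $s=x/\ell_{k-1}$ and $t=y/\ell_k$. By (\ref{E3}), $t=(s+O(a_k))/\rho_{k-1}=s+O(a_k)$. From $D^2(h^{-1})\circ h=-D^2h/(Dh)^3$ and (\ref{E3}), we get
\begin{equation}\label{E5}
\begin{split}
\ell_k\,D^2\zeta_k(y)&=\eta_k'(t)-\frac{\rho_{k-1}}{(1+\eta_{k-1}(s))^3}\,\eta_{k-1}'(s)\\
&=\eta_k'(t)-\eta_{k-1}'(t)+\eta_{k-1}'(t)-\eta_{k-1}'(s)+O(a_k^2)=O(a_k^2).
\end{split}
\end{equation}
As $u_k$ vanishes somewhere, lemma \ref{L1}(iv) gives $\|u_k\|_{C^1}=O(\sqrt{a_k})$.

The $u_k$ have disjoint supports and $a_k\to0$. So $\sum u_k$ converges in the $C^1$ norm to a function $u$ with $\|u\|_{C^1}=O(N^{-1/2})$. The function $\varphi$ is Lipschitz and $\varphi'=u$ almost everywhere; hence $\varphi$ is $C^2$ and $\varphi'=u$. Finally $\varphi=\gamma-\gamma\circ g^{-1}$ and $\int_\T\gamma\circ g^{-1}=\int_\T\gamma\,(1+\gamma')=\int_\T\gamma$. So $\varphi$ has mean zero, and $\|\varphi\|_{C^0}\le\|u\|_{C^0}$.
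\end{proof}

For $N$ large, $f=f_\varphi$ is thus a symplectic $C^2$ twist map in the given neighborhood. By (\ref{E2}), $\Gamma$ is invariant, $f_{|\Gamma}$ is conjugate to $g$ and $f(x_k)=x_{k+1}$. With subsection \ref{ss31}, this proves points 1 and 2 of theorem \ref{T1}.

\subsection{Stable and unstable segments}\label{ss33}

We extend the two sides of the corner $x_k$ to straight lines:
$$\sigma_k^\pm(t)=x_k+\big(t,(\lambda_k^\pm-1)t\big).$$
By (\ref{E4}), for $|t|\le\ell_k/2$ the point $\sigma_k^\pm(t)$ is on $\Gamma$ if $\pm t\ge0$, and strictly below $\Gamma$ otherwise. We claim that
\begin{equation}\label{E6}
f(\sigma_k^\pm(t))=\sigma_{k+1}^\pm(\lambda_k^\pm t)\qquad\text{whenever }|\lambda_k^\pm t|\le\ell_{k+1}/4.
\end{equation}
Indeed, both sides have first coordinate $c_{k+1}+\lambda_k^\pm t$, which stays in an arc where $\varphi$ is affine. So both sides are affine in $t$. They agree for small $\pm t\geq 0$, because then both lie on $\Gamma$. This proves (\ref{E6}).

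Let $S_k^\pm=\sigma_k^\pm([-\ell_k/4,\ell_k/4])$. Since $\lambda_k^-\ell_k<\ell_{k+1}<\lambda_k^+\ell_k$ by lemma \ref{L1}(iii), (\ref{E6}) gives for all $k\in\Z$
$$f(S_k^-)\subset S_{k+1}^-,\qquad f^{-1}(S_{k+1}^+)\subset S_k^+.$$
The segment $S_k^\pm$ contains $x_k$, and its length tends to $0$ as $|k|\to\infty$. Choose an increasing $C^\infty$ diffeomorphism $\tau:\R\to\,]-\ell_0/4,\ell_0/4[$ with $\tau(0)=0$, and define the $C^2$ embeddings
$$\gamma_n^s=f^n\circ\sigma_0^-\circ\tau,\qquad\gamma_n^u=f^n\circ\sigma_0^+\circ\tau.$$
They send $0$ to $x_n$ and satisfy 4(a). Point 4(b) follows from the two inclusions above.

The arcs $\gamma_0^s(]-\infty,0])$ and $\gamma_0^u([0,+\infty[)$ are in $\Gamma$. The arcs $\gamma_0^s(]0,+\infty[)$ and $\gamma_0^u(]-\infty,0[)$ are strictly below $\Gamma$, so by 4(b) they lie in the set $Y$ of subsection \ref{ss13}. As $\omega$ is irrational, the proposition applies: these two arcs lie in an instability zone $\Uc$ whose upper boundary is $\Gamma$. This is point 3, and 4(c) for $n=0$. The invariance of $\Gamma$ and $\Uc$ gives 4(c) for every $n$. Theorem \ref{T1} is proved. \qed

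\begin{remk}
For any $\alpha\in\,]0,1[$, the theorem holds with $C^{2+\alpha}$ in place of $C^2$, both for the map and for the neighborhood. This matches the regularity of Herman's examples without corners.

Choose $\beta\in\,]1,\frac32]$ with $\beta(1+\alpha)<2$, and take $\ell_k=\kappa a_k^\beta$. Lemma \ref{L1} still holds, with $2b_k$ replaced by $(\frac12+\beta)b_k$ in the proof of (iii). The bounds (\ref{E3}) are valid in any fixed $C^q$ norm, so differentiating once more in (\ref{E5}) gives
$$\ell_k^2D^3\zeta_k(y)=\eta_k''(t)-\frac{\rho_{k-1}^2\,\eta_{k-1}''(s)}{(1+\eta_{k-1}(s))^4}+\frac{3\rho_{k-1}^2\,\eta_{k-1}'(s)^2}{(1+\eta_{k-1}(s))^5}=O(a_k^2).$$
Thus $u_k'=O(a_k^2/\ell_k)$ and $u_k''=O(a_k^2/\ell_k^2)$. The $\alpha$-H\"older constant of $u_k'$ is therefore $O(a_k^2\ell_k^{-1-\alpha})=O(a_k^{2-\beta(1+\alpha)})$. Since the supports are disjoint, that of $\varphi''=\sum u_k'$ is at most twice the largest of these constants, and it tends to $0$ as $N\to\infty$.
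\end{remk}

\end{document}
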